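\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{example}{Example}

\newcommand{\val}[1]{\llbracket #1 \rrbracket}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ass}{\mathcal{A}}
\newcommand{\Com}{\mathcal{C}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\fcns}{\mathrm{fcns}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\sig}{\mathrm{sig}}

\begin{document}

\title[Compressed trees modulo associativity and commutativity]
{Equality of Compressed Unranked Trees modulo Associativity and
Commutativity: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gasc\'on, Lohrey, Maneth, Reh and Sieber showed that equality modulo
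associativity and commutativity is decidable in polynomial time for unranked
trees given by forest straight-line programs, by top dags, or by tree
straight-line programs for first-child/next-sibling encodings. We give a short
proof of this theorem. It applies the classical naming algorithm for tree
isomorphism to subtrees of only polynomially many sizes, and it writes multisets
of names in unary. It needs no normal form theorem for grammars, no
lexicographic order on trees and no sorting of siblings. The only result used
without proof is the equality test for compressed strings.
\end{abstract}

\maketitle

\section{Introduction}

A grammar that derives a single string or tree can be exponentially smaller than
the object it describes. An efficient algorithm must then work on the grammar
without expanding it, and even comparing two objects becomes a nontrivial task.
For strings, such grammars are called string straight-line programs (SSLPs), and
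equality can be decided in polynomial time~\cite{HJM96,MSU97,Pla94}. This
carries over to ordered trees given by tree straight-line programs
(TSLPs)~\cite{BLM08}. Lohrey, Maneth and Peternek~\cite{LMP15} showed that it
remains true if the order of siblings is ignored.

A TSLP can compress a long path, but not a long list of siblings. Gasc\'on,
Lohrey, Maneth, Reh and Sieber~\cite{GLMRS} introduced \emph{forest
straight-line programs} (FSLPs), which can do both. Their main theorem allows
any node labels to be declared associative, commutative, or both, and states
that equality of two FSLP-compressed trees modulo these laws is decidable in
polynomial time; see also Reh's thesis~\cite{Reh19}. Their proof constructs an
FSLP for a canonical representative of each tree. It uses a factorization lemma
for SSLPs to bring FSLPs into a normal form, refines this to a strong normal
form, and then sorts the compressed lists of siblings, comparing compressed
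trees in length-lexicographic order. We prove the same theorem
(Theorem~\ref{thm:main}) without any of these steps.

\subsection{\bf Naming subtrees by size.}
The algorithm of Aho, Hopcroft and Ullman~\cite[Example~3.2]{AHU74} works
bottom-up and gives each subtree a name, computed from the names of its
children. A compressed tree may have exponentially many different subtrees, so
we cannot name them all. We read off from the FSLP a small set $K$ of numbers
and name a subtree exactly if its size is in $K$. This rule treats isomorphic
subtrees alike. It selects only polynomially many subtrees, and it leaves at
most one child of each node unnamed. A named tree is therefore described by one
path of unnamed nodes and the names that hang off this path.

\subsection{\bf Multisets in unary.}
Below a commutative node we write the name $r$ as the string $\#^{N^r}$, where
$N$ exceeds all degrees. These strings have small SSLPs, they commute, and the
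length of their concatenation determines the multiset of names. Hence we never
have to isolate a list of siblings, let alone sort it. The description of a
named tree is obtained from its path by substituting strings for letters, and
two descriptions are compared by one equality test for SSLPs.

\subsection{\bf Relation to earlier work.}
Several ingredients are known. The translations in
Proposition~\ref{prop:translate} and the maps $\phi_p$ that remove associativity
come from~\cite{GLMRS}; we include their short proofs. Representing the spine of
a variable by an SSLP and cutting it at places determined by the other variables
is the central idea of~\cite{LMP15}, and it is also used in~\cite{GLMRS,LMR15}.
Describing a context by the two strings to the left and right of its parameter
goes back to~\cite{BLM08}. For uncompressed trees, Ingels~\cite{Ing23} replaces
sorting by an arithmetic encoding of multisets, namely products of primes. Our
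contribution is to combine naming by size with unary names, so that the spines
of an arbitrary FSLP can be used as they are.

\section{String straight-line programs}

An \emph{SSLP} is an acyclic context-free grammar with exactly one rule for each
variable, so it derives a single string. When convenient, we assume that all
variables are reachable and that each right-hand side is empty, a letter, or a
pair of variables. Numbers in inputs and outputs are written in binary.

\begin{theorem}[\cite{HJM96,MSU97,Pla94}]\label{thm:strings}
It is decidable in polynomial time whether two given SSLPs derive the same
string.
\end{theorem}

We also use a few elementary operations; see~\cite{Loh12} for background.
Repeated doubling gives an SSLP of size $O(\log \ell)$ for $\#^\ell$. A
bottom-up pass through an SSLP finds the first or last letter from a given
subalphabet. If the letters carry nonnegative integer weights, such a pass also
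computes the total weight of the string derived from each variable.

\begin{lemma}\label{lem:cut}
Given an SSLP for $w$, weights for the letters, and a number $k\geq 1$ not
exceeding the weight of $w$, one can compute in polynomial time SSLPs for $u$
and $v$, where $w=uv$ and $v$ is the shortest suffix of weight at least $k$.
\end{lemma}

\begin{proof}
Descend from the start variable to a letter. At a rule $A\to BC$, go to $C$ if
its weight is at least $k$; otherwise subtract this weight from $k$ and go to
$B$. The variables passed on the left derive $u$. The letter reached and the
variables passed on the right derive $v$.
\end{proof}

\section{Forests and forest straight-line programs}

\subsection{\bf Trees, forests and contexts.}
Let $\Sigma$ be a finite set of \emph{labels}. A \emph{tree} has the form
$a(f)$, where $a\in\Sigma$ and $f$ is a forest. A \emph{forest} is a finite
sequence of trees, called its \emph{components}. The \emph{children} of $a(f)$
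are the components of $f$. We write $\eps$ for the empty forest, $a$ for
$a(\eps)$, and $fg$ for the concatenation of $f$ and $g$. The \emph{size} $|f|$
is the number of nodes. A \emph{context} is a forest in which exactly one leaf
carries the parameter $x\notin\Sigma$ instead of a label. For a context $e$ and
a forest or context $f$, we obtain $e\langle f\rangle$ by replacing $x$ with
$f$. These are the operations of forest algebra~\cite{BW08}.

\subsection{\bf Forest straight-line programs.}
An \emph{FSLP} consists of a finite ordered set $V$ of variables, a start
variable, and for each $A\in V$ a right-hand side $\rho(A)$ of the form
\[
\eps,\qquad x,\qquad a(B),\qquad BC,\qquad\text{or}\qquad B\langle C\rangle,
\]
where $a\in\Sigma$ and $B,C$ precede $A$. Each variable must evaluate to a
forest or context $\val{A}$. So at most one of $B,C$ yields a context in $BC$,
and $B$ yields a context in $B\langle C\rangle$. Let $V_0$ and $V_1$ be the sets
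of variables that yield forests and contexts, respectively. The start variable
belongs to $V_0$. Longer right-hand sides are allowed as abbreviations. All
values have size at most $2^{|V|}$.

\subsection{\bf Top dags and first-child/next-sibling encodings.}
A \emph{cluster} is a tree of size at least two in which at most one leaf is
underlined. A \emph{top dag}~\cite{BGLW15} is a straight-line program that
builds a cluster without underlined leaf from the constants $a(b)$ and
$a(\underline b)$, using two partial operations on clusters. The
\emph{horizontal merge} turns $a(f)$ and $a(g)$ into $a(fg)$. The \emph{vertical
merge} replaces the leaf $\underline a$ of its first argument by its second
argument, whose root must have the label $a$.

The \emph{first-child/next-sibling encoding} uses a new label $\bot$ and is
given by $\fcns(\eps)=\bot$ and $\fcns(a(f)\,g)=a(\fcns(f)\,\fcns(g))$. A
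\emph{TSLP} for such a binary tree is an FSLP whose right-hand sides have the
forms $a$, $a(BC)$, $a(xB)$, $a(Bx)$ and $B\langle C\rangle$.

\begin{proposition}[\cite{GLMRS}]\label{prop:translate}
A top dag for a tree $t$, or a TSLP for $\fcns(t)$, can be converted into an
FSLP for $t$ in polynomial time.
\end{proposition}

\begin{proof}
In every cluster, remove the root and write $b(x)$ for $\underline b$. The
constants become $b$ and $b(x)$, and the two merges become $BC$ and
$B\langle C\rangle$. One more rule restores the root of $t$, which is the root
of the leftmost constant.

Given a TSLP, discard all unreachable variables. Every value is then a binary
tree with inner labels in $\Sigma$ and leaves $\bot$ or $x$. On such trees
define $\delta(\bot)=\eps$, $\delta(x)=x$ and
$\delta(a(s\,s'))=a(\delta(s))\,\delta(s')$. This map inverts $\fcns$ and
satisfies $\delta(e\langle s\rangle)=\delta(e)\langle\delta(s)\rangle$. So it
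suffices to replace each right-hand side $\bot$ by $\eps$, and each right-hand
side $a(YZ)$ with $Y,Z\in V\cup\{x\}$ by $a(Y)Z$.
\end{proof}

\section{Deciding equality modulo associativity and commutativity}

Let $\Ass,\Com\subseteq\Sigma$ be the sets of \emph{associative} and
\emph{commutative} labels. They may overlap, and they may be part of the input.
For all forests $f,g,h$ we impose the laws
\begin{align}
a(f\,a(g)\,h)&=a(f\,g\,h) &&\text{if } a\in\Ass, \label{eq:assoc}\\
c(f)&=c(g) &&\text{if $c\in\Com$ and $g$ is a permutation of $f$,}
\label{eq:comm}
\end{align}
where a permutation of a forest rearranges its components. We write $s\equiv t$
if $s$ can be turned into $t$ by applying these laws to subtrees, and $s\sim t$
if \eqref{eq:comm} suffices. Thus $s\sim t$ holds if and only if the roots have
the same label $a$ and the children form the same sequence (if $a\notin\Com$) or
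the same multiset (if $a\in\Com$) of $\sim$-classes. In particular, $s\sim t$
implies $|s|=|t|$.

Throughout this section we fix an FSLP with two variables $S_1,S_2$ that yield
the trees to be compared. We add to $\Sigma$ a new label
$\bullet\notin\Ass\cup\Com$.

\subsection{\bf Associative symbols.}
For $p\in\Sigma$, the map $\phi_p$ flattens a forest or context that stands
below a node with label $p$. We set $\phi_p(\eps)=\eps$, $\phi_p(x)=x$,
$\phi_p(fg)=\phi_p(f)\phi_p(g)$ and
\[
\phi_p(a(f))=\begin{cases}
\phi_a(f) & \text{if } a=p\in\Ass,\\
a(\phi_a(f)) & \text{otherwise.}
\end{cases}
\]
So $p(\phi_p(f))$ arises from $p(f)$ by deleting each node whose label is
associative and equal to that of its parent. The children of a deleted node take
its place, and every remaining node keeps the label of its parent. For a context
$e$ we therefore have
\begin{equation}\label{eq:subst}
\phi_p(e\langle f\rangle)=\phi_p(e)\langle\phi_q(f)\rangle,
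\end{equation}
where $q$ is the label of the parent of $x$ in $p(e)$, or equivalently in
$p(\phi_p(e))$.

\begin{lemma}\label{lem:flatten}
For trees $s,t$ we have $s\equiv t$ if and only if
$\phi_\bullet(s)\sim\phi_\bullet(t)$.
\end{lemma}

\begin{proof}
Each deletion is an application of \eqref{eq:assoc}. Hence
$s\equiv\phi_\bullet(s)$ and $t\equiv\phi_\bullet(t)$, which proves ``if''. For
``only if'' it suffices to consider one application of a law, at a node with
label $q$. Up to symmetry, $s=e\langle f\rangle$ and $t=e\langle g\rangle$,
where this node is the parent of $x$ in $e$, and either $q\in\Ass$ and $f=q(g)$,
or $q\in\Com$ and $g$ is a permutation of $f$. In the first case
$\phi_q(f)=\phi_q(g)$. In the second, $\phi_q(g)$ is a permutation of
$\phi_q(f)$. In both cases \eqref{eq:subst} gives
$\phi_\bullet(s)\sim\phi_\bullet(t)$.
\end{proof}

\subsection{\bf Spines.}
Let $I=V_0\times\Sigma$. For $i=(A,p)\in I$ put $p_i=p$ and
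$f_i=\phi_p(\val{A})$. We write $(B,q)\prec(A,p)$ if $B$ precedes $A$ in $V$.
We describe forests by words over the alphabet
$\Sigma\cup\{L_i,R_i\mid i\in I\}$. A word $w$ denotes the forest $[w]$ given by
\[
[\eps]=\eps,\qquad [aw]=a([w]),\qquad [L_iw]=f_i\,[w],\qquad [R_iw]=[w]\,f_i .
\]
The same recursion, started with $x$ for the empty word, defines a context
$\widehat w$. We have $\widehat{uv}=\widehat u\langle\widehat v\rangle$ and
$[uv]=\widehat u\langle[v]\rangle$.

Let $\last(w)$ be the last letter of $w$ that belongs to $\Sigma$. Then
$\last(pu)$ is the label of the parent of $x$ in $p(\widehat u)$. We say that
$w$ \emph{fits} $p\in\Sigma$ if $p_i=\last(pu)$ whenever $uL_i$ or $uR_i$ is a
prefix of $w$. Note that $uv$ fits $p$ if and only if $u$ fits $p$ and $v$ fits
$\last(pu)$.

\begin{lemma}\label{lem:spines}
One can compute in polynomial time SSLPs for words $w_i$ $(i\in I)$ such that
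$[w_i]=f_i$, the word $w_i$ fits $p_i$, and $L_j$ or $R_j$ occurs in $w_i$ only
if $j\prec i$.
\end{lemma}

\begin{proof}
For all $A\in V$ and $p\in\Sigma$ define
\[
w_{A,p}=\begin{cases}
\eps & \text{if } \rho(A)\in\{\eps,x\},\\
w_{B,a} & \text{if } \rho(A)=a(B) \text{ and } a=p\in\Ass,\\
a\,w_{B,a} & \text{if } \rho(A)=a(B) \text{ otherwise},\\
L_{B,p}\,w_{C,p} & \text{if } \rho(A)=BC \text{ and } B\in V_0,\\
R_{C,p}\,w_{B,p} & \text{if } \rho(A)=BC \text{ and } B\in V_1,\\
w_{B,p}\,w_{C,q} & \text{if } \rho(A)=B\langle C\rangle,
  \text{ where } q=\last(p\,w_{B,p}).
\end{cases}
\]
These equations form an SSLP with $|V|\cdot|\Sigma|$ variables, which can be
written down bottom-up. By induction on $A$, the word $w_{A,p}$ fits $p$, its
letters $L_j,R_j$ refer only to variables preceding $A$, and $\phi_p(\val{A})$
equals $[w_{A,p}]$ for $A\in V_0$ and $\widehat{w_{A,p}}$ for $A\in V_1$. For
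the final claim, use the definition of $\phi_p$ in the first five cases and
\eqref{eq:subst} in the sixth.
\end{proof}

\subsection{\bf Marked trees.}
A \emph{tail} of $w_i$ is a suffix that begins with a label. Every tail denotes
a tree. Let $\Tr$ be the set of all trees denoted by tails of the words $w_i$,
and let
\[
K=\{\,|[v]| \;:\; v \text{ is the longest tail of some } w_i\,\}.
\]
A tree is \emph{marked} if its size is in $K$, and a tail is marked if it
denotes a marked tree.

\begin{lemma}\label{lem:marked}
The following statements hold.
\begin{enumerate}[(a)]
\item All components of all $f_i$ are marked trees from $\Tr$.
\item If $z$ is a suffix of some $w_i$, then all components of $[z]$ are in
$\Tr$, and at most one of them is unmarked. In particular, this holds for the
children of a tree from $\Tr$.
\item There are at most $|I|^2$ marked tails. Their positions and the sizes of
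their trees can be computed in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
Write a suffix $z$ of $w_i$ as $uv$, where $u$ contains no label and $v$ is
empty or a tail. Then $[z]$ is a concatenation of $[v]$ and forests $f_j$ with
$j\prec i$. For $z=w_i$, the word $v$ is empty or the longest tail, so (a)
follows by induction along $\prec$. For arbitrary $z$ we then get (b), since
only $[v]$ can be unmarked. The children of a tree $[az]$ are the components of
$[z]$.

For (c), give weight $1$ to the labels and weight $|f_j|$ to $L_j$ and $R_j$.
The weight of a word $w$ is then $|[w]|$, so the numbers $|f_i|$ can be computed
along $\prec$. The longest tail of $w_i$, if there is one, is the shortest
suffix that contains all occurrences of labels. Lemma~\ref{lem:cut} finds it if
we temporarily give weight $0$ to the other letters. This yields $K$, and
$|K|\leq|I|$. A tail of weight $k$ is the shortest suffix of weight at least
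$k$, because its first letter has weight $1$. So for each $i\in I$ and $k\in K$
there is only one candidate, and Lemma~\ref{lem:cut} finds it.
\end{proof}

\subsection{\bf Commutative symbols.}
List the trees denoted by the marked tails as $t_1,\dots,t_m$, with one entry
per tail and in order of nondecreasing size. The \emph{name} $\nu(t)$ of a
marked tree $t\in\Tr$ is the least $r$ with $t\sim t_r$. Let $N=1+\max K$. All
trees in $\Tr$ have size less than $N$.

We now define strings over the alphabet that consists of the labels, two
parentheses, a letter $\#$, and the letters $1,\dots,m$. For $t=a(f)\in\Tr$ and
$p\in\Sigma$, the \emph{signature} of $t$ and its \emph{code} below $p$ are
\[
\sig(t)=a(\code_a(f)),\qquad
\code_p(t)=\begin{cases}
\nu(t) & \text{if $t$ is marked and } p\notin\Com,\\
\#^{N^{\nu(t)}} & \text{if $t$ is marked and } p\in\Com,\\
\sig(t) & \text{if $t$ is unmarked.}
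\end{cases}
\]
For a forest $f$ as in Lemma~\ref{lem:marked}(b), $\code_p(f)$ is the
concatenation of the strings $\code_p(t)$ over its components $t$. They are
taken from left to right, except that for $p\in\Com$ the unmarked component, if
there is one, comes last.

\begin{example}
Let $\Ass=\emptyset$ and $\Com=\{d\}$, and consider the rules $\rho(B)=b$,
$\rho(C_0)=d(xB)$, $\rho(C_k)=C_{k-1}\langle C_{k-1}\rangle$ for
$1\leq k\leq n$, and $\rho(S)=C_n\langle B\rangle$. Then
$w_{S,\bullet}=(d\,R_{B,d})^{2^n}b$ and $K=\{1,2^{n+1}+1\}$. The tree $\val{S}$
has $2^n+1$ different subtrees, but only $b$ and $\val{S}$ are marked. We have
$\nu(b)=1$, and the signature of $\val{S}$ is
\[
\underbrace{d(\#^N\,d(\#^N\cdots d(\#^N}_{2^n\text{ times}}\;\#^N\,
\underbrace{)\cdots))}_{2^n\text{ times}}.
\]
The mirror image, given by $\rho(C_0)=d(Bx)$, has the same signature.
\end{example}

\begin{lemma}\label{lem:sig}
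For $s,t\in\Tr$ we have $s\sim t$ if and only if $\sig(s)=\sig(t)$.
\end{lemma}

\begin{proof}
We use induction on $|s|+|t|$. Both conditions force the roots to have the same
label $a$. For a child $s'$ of $s$ and a child $t'$ of $t$, we have $s'\sim t'$
if and only if $\code_a(s')=\code_a(t')$. If both are marked, this holds by the
definition of names. If neither is marked, it holds by induction. Otherwise both
conditions fail, since the sizes differ and only one of the codes contains
parentheses.

It remains to show that $\code_a(f)$, for $a(f)\in\Tr$, determines and is
determined by the sequence (if $a\notin\Com$) or the multiset (if $a\in\Com$) of
the codes of the components of $f$. If $a\notin\Com$, each of these codes is
either a letter from $\{1,\dots,m\}$ or a label followed by a balanced string in
parentheses. So their concatenation can be split in only one way. If $a\in\Com$,
then
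\[
\code_a(f)=\#^{\ell}\,y\qquad\text{with}\qquad \ell=\sum_{r=1}^m n_rN^r,
\]
where $n_r$ counts the marked components with name $r$, and $y$ is empty or the
code of the only unmarked component. This string depends only on the multiset.
Conversely, it determines $\ell$ and $y$, because $y$ does not begin with $\#$,
and the numbers $n_r<N$ are the digits of $\ell$ in base $N$.
\end{proof}

\begin{lemma}\label{lem:compute}
Let $z$ be a suffix of $w_i$, given by $i$ and its length, and suppose that $z$
fits $p$. From the names of all $t_r$ with $|t_r|\leq|[z]|$ one can compute in
polynomial time an SSLP for $\code_p([z])$.
\end{lemma}

\begin{proof}
Write $z=uv$, where $v$ is the longest suffix of $z$ that is a marked tail, or
$v=\eps$ if there is none. Let $q=\last(pu)$ and $\kappa_j=\code_{p_j}(f_j)$.
Define $\lambda$ and $\mu$ on letters by
\[
\begin{array}{c|cccc}
 & a\in\Sigma & L_j & R_j \text{ with } p_j\in\Com
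 & R_j \text{ with } p_j\notin\Com\\ \hline
\lambda & a( & \kappa_j & \kappa_j & \eps\\
\mu & ) & \eps & \eps & \kappa_j
\end{array}
\]
and on words by $\lambda(yy')=\lambda(y)\lambda(y')$ and
$\mu(yy')=\mu(y')\mu(y)$. We claim that
\begin{equation}\label{eq:code}
\code_p([z])=\lambda(u)\,\code_q([v])\,\mu(u).
\end{equation}
This is trivial for $u=\eps$. Otherwise remove the first letter of $z$ and apply
induction to the remaining suffix $z'$.
\begin{itemize}
\item If $z=az'$, then $z'$ fits $a$, and $[z]$ is unmarked by the choice of
$v$. Hence $\code_p([z])=a(\code_a([z']))$.
\item If $z=L_jz'$ or $z=R_jz'$, then $z'$ fits $p$ and $p_j=p$. For
$p\notin\Com$, the code of $[z]$ is $\kappa_j\,\code_p([z'])$ or
$\code_p([z'])\,\kappa_j$, respectively. For $p\in\Com$ it is
$\kappa_j\,\code_p([z'])$ in both cases, because all components of $f_j$ are
marked and powers of $\#$ commute.
\end{itemize}
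This proves \eqref{eq:code}.

Lemmas~\ref{lem:cut} and~\ref{lem:marked}(c) provide an SSLP for $u$, and hence
$q$. Take two copies of this SSLP, reverse all right-hand sides in the second,
and replace the letters according to the table, with a new variable $X_j$
standing for $\kappa_j$. The copies now derive $\lambda(u)$ and $\mu(u)$. The
middle factor in \eqref{eq:code} is empty, a known name $r$, or $\#^{N^r}$ for a
known name $r$. It has an SSLP of size $O(m\log N)$, which is polynomial.

Only variables $X_j$ with $|f_j|\leq|[z]|$ are needed. We define each of them
once, by the same construction applied to $w_j$ and $p_j$. The rules for $X_j$
refer to $X_{j'}$ only if $j'\prec j$ and $|f_{j'}|\leq|f_j|$. So the result is
an SSLP, and it consists of at most $|I|+1$ pieces of polynomial size.
\end{proof}

\begin{theorem}[Gasc\'on, Lohrey, Maneth, Reh and Sieber~\cite{GLMRS}]
\label{thm:main}
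Let two trees $s,t$ be given by FSLPs, by top dags, or by TSLPs for $\fcns(s)$
and $\fcns(t)$. Then it is decidable in polynomial time whether $s\equiv t$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:translate} we may assume that $s=\val{S_1}$ and
$t=\val{S_2}$ in one FSLP. Compute SSLPs for the words $w_i$ and the list of
marked tails (Lemmas~\ref{lem:spines} and~\ref{lem:marked}).

For $r=1,\dots,m$ we find $\nu(t_r)$ as follows. The tail for $t_r$ has the form
$az$, where $z$ fits $a$. All trees in the list of size at most $|[z]|=|t_r|-1$
already have their names. So Lemma~\ref{lem:compute} gives an SSLP for
$\sig(t_r)=a(\code_a([z]))$. By Lemma~\ref{lem:sig}, $\nu(t_r)$ is the least
$r'\leq r$ with $\sig(t_{r'})=\sig(t_r)$, and Theorem~\ref{thm:strings} lets us
find it. There are $m\leq|I|^2$ rounds. Each builds its SSLP from the words
$w_i$ and the earlier names alone, so the total time is polynomial.

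Finally, $\phi_\bullet(s)=f_{S_1,\bullet}$ and $\phi_\bullet(t)=f_{S_2,\bullet}$
are marked trees from $\Tr$ by Lemma~\ref{lem:marked}(a). Their codes below
$\bullet$ are their names, and we obtain these by applying
Lemma~\ref{lem:compute} to $w_{S_1,\bullet}$ and $w_{S_2,\bullet}$. By
Lemma~\ref{lem:flatten}, $s\equiv t$ holds if and only if the two names agree.
\end{proof}

\section{Future work}

Our algorithm decides equality without constructing an FSLP for the sorted tree,
which~\cite{GLMRS} obtains as an intermediate result. One may ask whether that
construction can be shortened in a similar way. Another question, raised
in~\cite{GLMRS}, concerns idempotent symbols. Two steps of our proof would have
to change for them: equivalent trees could have different sizes, and the unary
encoding would count repeated children that ought to be ignored.

\begin{thebibliography}{10}

\bibitem{AHU74}
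A.~V. Aho, J.~E. Hopcroft, and J.~D. Ullman.
\newblock {\em The Design and Analysis of Computer Algorithms}.
\newblock Addison-Wesley, 1974.

\bibitem{BGLW15}
P.~Bille, I.~L. G{\o}rtz, G.~M. Landau, and O.~Weimann.
\newblock Tree compression with top trees.
\newblock {\em Inf. Comput.}, 243:166--177, 2015.

\bibitem{BW08}
M.~Boja\'nczyk and I.~Walukiewicz.
\newblock Forest algebras.
\newblock In {\em Logic and Automata: History and Perspectives}, 107--132.
Amsterdam University Press, 2008.

\bibitem{BLM08}
G.~Busatto, M.~Lohrey, and S.~Maneth.
\newblock Efficient memory representation of {XML} document trees.
\newblock {\em Information Systems}, 33(4--5):456--474, 2008.

\bibitem{GLMRS}
A.~Gasc\'on, M.~Lohrey, S.~Maneth, C.~P. Reh, and K.~Sieber.
\newblock Grammar-based compression of unranked trees.
\newblock arXiv:1802.05490, 2018 (the version referred to here).
\newblock Journal version in {\em Theory Comput. Syst.}, 64, 2020.

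\bibitem{HJM96}
Y.~Hirshfeld, M.~Jerrum, and F.~Moller.
\newblock A polynomial algorithm for deciding bisimilarity of normed
context-free processes.
\newblock {\em Theoret. Comput. Sci.}, 158(1--2):143--159, 1996.

\bibitem{Ing23}
F.~Ingels.
\newblock Revisiting tree isomorphism: an algorithmic bric-\`a-brac.
\newblock arXiv:2309.14441, 2023.

\bibitem{Loh12}
M.~Lohrey.
\newblock Algorithmics on {SLP}-compressed strings: a survey.
\newblock {\em Groups Complexity Cryptology}, 4(2):241--299, 2012.

\bibitem{LMP15}
M.~Lohrey, S.~Maneth, and F.~Peternek.
\newblock Compressed tree canonization.
\newblock In {\em Proc.~ICALP 2015, Part II}, 337--349. Springer, 2015.
\newblock Long version: arXiv:1502.04625.

\bibitem{LMR15}
M.~Lohrey, S.~Maneth, and C.~P. Reh.
\newblock Traversing grammar-compressed trees with constant delay.
\newblock arXiv:1511.02141, 2015.

\bibitem{MSU97}
K.~Mehlhorn, R.~Sundar, and C.~Uhrig.
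\newblock Maintaining dynamic sequences under equality tests in polylogarithmic
time.
\newblock {\em Algorithmica}, 17(2):183--198, 1997.

\bibitem{Pla94}
W.~Plandowski.
\newblock Testing equivalence of morphisms on context-free languages.
\newblock In {\em Proc.~ESA 1994}, LNCS 855, 460--470. Springer, 1994.

\bibitem{Reh19}
C.~P. Reh.
\newblock {\em Algorithmic aspects of grammar-compressed trees}.
\newblock Doctoral thesis, Universit\"at Siegen, 2019.

\end{thebibliography}
\end{document}
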